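\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\END}{end}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Is}{I^{\rm sat}}

\begin{document}

\begin{center}
{\Large\sc Plane rational maps:}\\[3pt]
{\Large\sc syzygies, saturation and topological degree}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
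\end{center}

\begin{abstract}
Let $I\subset R=k[x,y,z]$ be generated by any number of forms of one degree $d$ without common factor. Let $t$ be the number of variable intersections of two general curves of the linear system. We prove that the Betti numbers of $R/I$ satisfy $\beta_2\beta_3\le t\beta_1$, and that every graded piece of $\Is/I$ has dimension at most $(3t+1)/4$. These bounds do not involve $d$, and they need no hypothesis on the base points, on the initial degree of the saturation, or on the characteristic. In particular, the base ideal of a self-map of the plane of topological degree $t$ has at most $1+\sqrt{3t+1}$ minimal syzygies. This bound and the bound for $\Is/I$ are optimal for every $t$. We also obtain a nearly optimal bound for the regularity of $\Is/I$.
\end{abstract}

\section*{Introduction}

Throughout, $k$ is an algebraically closed field and $R=k[x,y,z]$, with irrelevant ideal $\fm$. A rational map $F\colon\pp^2\dashrightarrow\pp^n$ with nondegenerate image is given by $n+1$ linearly independent forms of one degree $d\geq1$ with no common factor. They generate the {\em base ideal} $I$ of $F$. The total Betti numbers of $R/I$ satisfy $\beta_1=n+1$ and $\beta_2=\beta_3+n$, and $\beta_3$ vanishes exactly when $I$ equals its saturation $\Is$.

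Hassanzadeh and Simis \cite{HS} studied how far $I$ can be from $\Is$ when $n=2$. Suppose that $I$ has codimension $2$, is not saturated, and agrees with $\Is$ in degrees $\le d$. The last condition holds for Cremona maps. They prove that the number $r=\beta_2$ of minimal syzygies is then at most $d-2$, and that $\reg(R/I)\le 2d-4$ \cite[Theorem 1.5]{HS}.

Ramos and Simis \cite{RS1,RS2} went on to treat several families of Cremona maps with general base points. Sharp bounds for the syzygies of three forms appear in \cite{DS,El}, and the resolutions and numerical invariants of such ideals are the subject of the recent papers \cite{BFRS,JMNR}. The general bounds in these works involve the degrees of the forms or of their syzygies. In the opposite direction, \cite{BCD} estimates the degree of a rational map by means of the syzygies.

We show here that the failure of saturation is controlled by a birational invariant. Let $t$ be the number of variable intersections of two general curves of the linear system. For $n=2$ this is the topological degree of $F$, so Cremona maps are the case $t=1$. For {\em every} base ideal, with any number of generators, we prove
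$$\beta_2\,\beta_3\le t\,\beta_1\qquad\text{and}\qquad \dim_k(\Is/I)_j\le\frac{3t+1}{4}\quad\text{for all } j.$$
Moreover, $\Is/I$ vanishes in degrees above $2d-3+t/d$. If $1\le t\le d$, it vanishes in all degrees $\geq 2d-1-d/(2t)$.

For a non-saturated ideal of three forms, the conclusions of \cite[Theorem 1.5]{HS} are thus replaced by
$$r\le 1+\sqrt{3t+1},\qquad\qquad \reg(R/I)<2d-1-\frac d{2t}\quad(\text{if } t\le d),$$
with no hypothesis on $\Is$. These imply the earlier bounds once $3t\le(d-2)(d-4)$ and $4t\le d$, respectively. For every $t$, the bounds for $r$ and for $\dim_k(\Is/I)_j$ are attained after rounding down. In the regularity bound, $2t$ cannot be replaced by any number smaller than $2t-1$.

The principal statements are Theorems~\ref{betti}, \ref{hilbert}, \ref{regularity} and \ref{optimal}. The paper is arranged as follows.

Section~\ref{bounds} proves the bounds, in any characteristic. The main tool is Proposition~\ref{flag}, which compares a flag in the syzygy bundle with its transform on a blowup resolving $F$. It starts from a simple case of the local Bogomolov inequality of Wahl and Langer \cite{Wahl,Langer}, and it uses high tensor powers in the manner of Bogomolov. Kernel bundles have also been used by Moretti \cite{Mor} to study degrees of rational maps to the plane.

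Section~\ref{extremal} constructs extremal maps and gives two applications. One describes the non-saturated ideals of three forms with $t\le2$. The other bounds the Betti numbers of all powers of a Cremona base ideal by those of the powers of $\fm$.

\medskip

We close this introduction by fixing terminology. The letter $\pi\colon X\to\pp^2$ denotes a composite of blowups of points, possibly infinitely near. We write $L$ for the pullback of a line, $E_p$ for the total exceptional divisors, and $K=-3L+\sum E_p$. If $\pi$ resolves $F$, the linear system becomes base point free, of class $D=dL-\sum\mu_pE_p$, and
$$t=D^2=d^2-\sum\mu_p^2 .$$
Thus $t=0$ if the image of $F$ is a curve. Otherwise $t$ is the degree of the image times the degree of the extension of function fields.

The {\em syzygy bundle} of $I$ is $\cE=\ker(\OO^{n+1}\to\OO(d))$ on $\pp^2$. The module $H^0_*(\cE)=\bigoplus_eH^0(\cE(e))$ is the syzygy module of $I$, graded by the degree of the coefficients, and
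\begin{equation}\label{h1}
H^1(\cE(e))\simeq(\Is/I)_{d+e}.
\end{equation}
We write $\END(\Is/I)$ for the top nonzero degree of $\Is/I$. Semistability always refers to slopes.

\section{Bounds for an arbitrary base ideal}\label{bounds}

\subsection{An inequality for flags}

For a vector bundle $W$ on $X$, set $\overline W=(\pi_*W)^{**}$. This is a vector bundle on $\pp^2$ which depends only on the restriction of $W$ to the complement of the exceptional locus. Its formation therefore commutes with duals and tensor products.

\begin{Lemma}\label{local}
One has $h^1(\overline W)\le h^1(W)$, $\;\chi(\overline W)\ge\chi(W)$, and $\ch_2(\overline W)\ge\ch_2(W)$.
\end{Lemma}
\begin{proof}
The sheaves $\overline W/\pi_*W$ and $R^1\pi_*W$ have finite length. Hence $\chi(W)\le\chi(\pi_*W)\le\chi(\overline W)$. Also $H^1(\pi_*W)$ embeds in $H^1(W)$ and maps onto $H^1(\overline W)$. Finally, Riemann--Roch gives $\chi(W)+\chi(W^*)=2\operatorname{rank}W+2\ch_2(W)$, and likewise for $\overline W$. So the third inequality follows from the second, applied to $W$ and $W^*$.
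\end{proof}

An induction on the rank will require a slightly wider setting. Let $\cE\subset\OO_{\pp^2}^N$ be a {\em saturated} subsheaf, that is, one with torsion-free quotient. Let $n\geq 1$ be its rank and $-d$ its degree. It is reflexive, hence locally free.

Choose $X$ resolving the induced map to the Grassmannian. Then there is a subbundle $V\subset\OO_X^N$ with $\overline V=\cE$. Put
$$D=-c_1(V),\qquad t=D^2,\qquad Z=dL-D .$$
The determinant of $\pi^*\cE\to V$ shows that $Z$ is an effective exceptional divisor. Thus $Z\cdot L=0$ and $Z^2=t-d^2\le0$. The quotient $\OO_X^N/V$ is globally generated, so $D$ is nef and
\begin{equation}\label{segre}
2\ch_2(V)=2c_2(\OO_X^N/V)-t\ \ge\ -t .
\end{equation}
For a syzygy bundle, $V=\ker(\OO_X^{n+1}\to\OO_X(D))$. In that case the notation agrees with the Introduction, and equality holds in \eqref{segre}.

Let $0=\cE_0\subset\cE_1\subset\dots\subset\cE_n=\cE$ be a flag of saturated subsheaves with $\operatorname{rank}\cE_i=i$. Choose one $X$ that serves for all of them, with subbundles $V_i$ and nef classes $D_i=-c_1(V_i)$. Set
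$$A_i=D_i-D_{i-1},\qquad a_i=A_i\cdot L,\qquad\lambda_i=A_i\cdot D,\qquad\Lambda_i=D_i\cdot D\ge0 .$$
For real numbers $\sigma_1,\dots,\sigma_n$, summation by parts gives
\begin{equation}\label{abel}
\sum_i\lambda_i\sigma_i=t\sigma_n-\sum_{i<n}(\sigma_{i+1}-\sigma_i)\Lambda_i .
\end{equation}

\begin{Proposition}\label{flag}
For all real numbers $\sigma_1\le\dots\le\sigma_n$,
$$\sum_i(2da_i\sigma_i-d^2\sigma_i^2)-2\ch_2(\cE)\ \le\ t+\sum_i(2\lambda_i\sigma_i-t\sigma_i^2).$$
\end{Proposition}
\begin{proof}
Put $B_i=A_i+\sigma_iZ$. Since $V_i/V_{i-1}\simeq\OO_X(-A_i)$, we have
$$\sum B_i^2=2\ch_2(V)+2\sum\sigma_i(da_i-\lambda_i)+(t-d^2)\sum\sigma_i^2 .$$
By \eqref{segre}, it suffices to prove that $2\ch_2(\cE)\ge\sum B_i^2$.

We may assume that $\sum\sigma_i=1$. Indeed, in that case $\sum B_i=dL$ is orthogonal to $Z$, so adding a constant $c$ to all the $\sigma_i$ changes $\sum B_i^2$ by $nc^2Z^2\le0$.

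For $J=(j_1,\dots,j_q)\in\{1,\dots,n\}^q$, put $\sigma_J=\sum_l\sigma_{j_l}$, and define $A_J$ and $B_J$ likewise. Order the $J$ by increasing $\sigma_J$, breaking ties lexicographically. This order refines the componentwise order. It therefore gives a full flag of subbundles $W_J$ of $V^{\otimes q}$, with successive quotients $\OO_X(-A_J)$. Inside the sheaf of rational sections of $V^{\otimes q}$, form
$$W=\sum_JW_J(-\lfloor\sigma_J\rfloor Z).$$
Let $(u_J)$ be a local frame adapted to the flag, and let $\zeta$ be a local equation of $Z$. As $\lfloor\sigma_J\rfloor$ is nondecreasing, the elements $\zeta^{\lfloor\sigma_J\rfloor}u_J$ form a frame of $W$. Thus $W$ is a vector bundle filtered by the line bundles $\OO_X(-A_J-\lfloor\sigma_J\rfloor Z)$, and $\overline W=\cE^{\otimes q}$. By Lemma~\ref{local},
\begin{equation}\label{power}
2\ch_2(\cE^{\otimes q})\ge\sum_J(A_J+\lfloor\sigma_J\rfloor Z)^2\ge\sum_J\bigl(B_J^2-2|B_J\cdot Z|+Z^2\bigr).
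\end{equation}
Using $\sum B_i=dL$, one computes
\begin{align*}
2\ch_2(\cE^{\otimes q})&=qn^{q-1}\,2\ch_2(\cE)+q(q-1)n^{q-2}d^2,\\
\textstyle\sum_JB_J^2&=qn^{q-1}\textstyle\sum_iB_i^2+q(q-1)n^{q-2}d^2,\\
\textstyle\sum_J(B_J\cdot Z)^2&=qn^{q-1}\textstyle\sum_i(B_i\cdot Z)^2 .
\end{align*}
The last line and the Cauchy--Schwarz inequality give $\sum_J|B_J\cdot Z|=O(n^q\sqrt q)$. Now cancel the terms in $d^2$ from \eqref{power}, divide by $qn^{q-1}$, and let $q\to\infty$.
\end{proof}

For a base ideal, the right side of this inequality can be bounded independently of the flag.

\begin{Lemma}\label{right}
Let $\cE$ be the syzygy bundle of a base ideal with $t\ge1$. Then $2\le n\le t+1$. Moreover, for every flag and all $\sigma_1\le\dots\le\sigma_n$:
\begin{itemize}
\item[\rm(i)] $\sum\lambda_i\sigma_i\le t\sigma_{n-1}$;
\item[\rm(ii)] $t+\sum(2\lambda_i\sigma_i-t\sigma_i^2)\le\frac{3t}2-\frac{n-2}4$.
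\end{itemize}
\end{Lemma}
\begin{proof}
The image of $F$ is a surface, so $n\ge2$. The globally generated bundle $\OO_X^{n+1}/V_{n-1}$ is an extension of $\OO_X(D)$ by $\OO_X(-A_n)$. Its second Chern class $-\lambda_n$ is therefore nonnegative. Thus $\Lambda_{n-1}\ge t$, and (i) follows from \eqref{abel}.

Let $h\in k^{n+1}$ be a general linear form on $\pp^n$. By Bertini's theorem the corresponding curve on $X$ is irreducible \cite[Th\'eor\`eme 6.3]{Jou}. Its image is a general hyperplane section of a nondegenerate surface, so it spans the hyperplane $h=0$. Let $C$ be the normalization of the reduced curve. Then $H^0(V|_C)=kh$.

For $i<n$, the variety of lines in the fibers of $V_i$ has dimension $i+1\le n$. Hence the general $h$ lies in only finitely many fibers of $V_i$, and $H^0(V_i|_C)=0$.

For any $i\le n$, a general projection $V_i|_C\to\OO_C^i$ is injective, with cokernel of length $D_i\cdot C\le\Lambda_i$. Therefore $i\le h^0(V_i|_C)+\Lambda_i$. This gives $\Lambda_i\ge i$ for $i<n$, and $n\le t+1$.

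Put $u=n-2$ and $\lambda^0=(1,\dots,1,\frac{t-u}2,\frac{t-u}2)\in\mathbb R^n$. The entries of $\lambda^0$ add up to $t$, and its $i$th partial sum is at most $\Lambda_i$. By \eqref{abel},
$$\sum(2\lambda_i\sigma_i-t\sigma_i^2)\le\sum(2\lambda^0_i\sigma_i-t\sigma_i^2)\le\frac1t\sum(\lambda_i^0)^2=\frac t2-u+\frac{u(u+2)}{2t}.$$
This proves (ii) if $u=0$. If $u\ge1$, use $(u+2)/(2t)\le(u+2)/(2u+2)\le3/4$.
\end{proof}

\subsection{Betti numbers}

Let $\cE\subset\OO^N$ be saturated, and put $M=H^0_*(\cE)$. Choose homogeneous elements $v_1,\dots,v_n\in M$ successively, with $v_i$ of least degree $s_i$ among those $R$-linearly independent of $v_1,\dots,v_{i-1}$. Thus $0\le s_1\le\dots\le s_n$.

In this subsection $\cE_i$ is the saturation of the subsheaf generated by $v_1,\dots,v_i$. The element $v_i$ maps $\OO(-s_i)$ nontrivially to $\cE_i/\cE_{i-1}$, which is torsion-free of rank one and degree $-a_i$. Hence $\epsilon_i:=s_i-a_i\ge0$. Put
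$$e_i=\epsilon_1+\dots+\epsilon_i,\qquad\epsilon=e_n=s_1+\dots+s_n-d .$$
For three forms, the number $\epsilon$ occurs in the proof of \cite[Theorem 1.5(iii)]{HS}. For gradient ideals it is the {\em type} of \cite{ADP}.

\begin{Lemma}\label{minima}
There are integers $\delta_1\le\dots\le\delta_\epsilon$, with $\delta_l\ge s_i$ whenever $l>e_{i-1}$, and a free resolution, not necessarily minimal,
\begin{equation}\label{res}
0\to\bigoplus_{l=1}^\epsilon R(-\delta_l-1)\to\bigoplus_{l=1}^\epsilon R(-\delta_l)\oplus\bigoplus_{i=1}^nR(-s_i)\to M\to0 .
\end{equation}
\end{Lemma}
\begin{proof}
The module $M$ has depth at least $2$, and $\sum Rv_i$ is free of the same rank. So $P=M/\sum Rv_i$ is zero or Cohen--Macaulay of dimension $2$. In general coordinates, $P$ is then a finite free module over $S=k[x,y]$.

The submodule $P_i=H^0_*(\cE_i)/\sum_{j\le i}Rv_j$ of $P$ defines a torsion sheaf with first Chern class $e_i$. Hence $P_i$ has $S$-rank $e_i$. In particular $P$ has a homogeneous $S$-basis of $\epsilon$ elements, say of degrees $\delta_1\le\dots\le\delta_\epsilon$. Every element of $P$ of degree less than $s_i$ lies in $P_{i-1}$, so at most $e_{i-1}$ of the $\delta_l$ are less than $s_i$.

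The characteristic matrix of multiplication by $z$ gives an exact sequence
$$0\to\bigoplus R(-\delta_l-1)\to\bigoplus R(-\delta_l)\to P\to0 .$$
The horseshoe lemma now yields \eqref{res}.
\end{proof}

Set
$$\gamma=\sum_{i=1}^n\ \sum_{e_{i-1}<l\le e_i}(\delta_l-s_i),$$
a sum of nonnegative integers. From \eqref{res},
$$2\ch_2(\cE)=\sum s_i^2-\sum(2\delta_l+1)=\sum s_i^2-2\sum\epsilon_is_i-2\gamma-\epsilon .$$
For $w\in\mathbb R^n$ write $\Phi(w)=\sum(2\epsilon_iw_i-w_i^2)$, and let $s=(s_1,\dots,s_n)$. After substituting $a_i=s_i-\epsilon_i$, Proposition~\ref{flag} becomes
\begin{equation}\label{key}
2\gamma+\epsilon+\Phi(s-d\sigma)\ \le\ t+\sum(2\lambda_i\sigma_i-t\sigma_i^2)\qquad(\sigma_1\le\dots\le\sigma_n).
\end{equation}

\begin{Theorem}\label{betti}
\begin{itemize}
\item[\rm(i)] Every saturated subsheaf $\cE\subset\OO^N$ satisfies $\epsilon(\epsilon+n)\le(n+1)t$.
\item[\rm(ii)] Every base ideal satisfies $\beta_2\beta_3\le t\beta_1$. In particular, $I$ is saturated if $t=0$, and $\beta_2\le1+\sqrt{3t+1}$ if $n=2$.
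\item[\rm(iii)] If $\beta_2\beta_3=t\beta_1>0$, the minimal resolution of $R/I$ is
$$0\to R(-b-1)^{\beta_3}\to R(-b)^{\beta_2}\to R(-d)^{\beta_1}\to R,\qquad b=d+\frac{d+\beta_3}n .$$
\end{itemize}
\end{Theorem}
\begin{proof}
(i) We use induction on $n$. We may suppose that $\epsilon\ge1$ and that
$$\Theta:=\epsilon+\epsilon^2/n-t-t/n\ \ge\ 0,$$
and we must show that $\Theta=0$. Note that $d>0$, for otherwise $\cE$ would be trivial and $\epsilon$ would vanish.

The function $\kappa(e,i)=\dfrac{e+i}{e(i+1)}$ is nonincreasing in each of $e\ge1$ and $i\geq1$. Our assumption gives
$$\tau:=t/\epsilon^2\le\kappa(\epsilon,n)\le1 .$$
Let $i<n$. The invariant $\epsilon$ of $\cE_i$ is $e_i$. If $e_i\ge1$, the induction hypothesis gives $D_i^2\ge e_i^2\kappa(e_i,i)\ge e_i^2\tau$. By the Hodge index theorem,
$$\Lambda_i\ge\sqrt{t\,D_i^2}\ge te_i/\epsilon .$$
This also holds when $e_i=0$, and it is an equality for $i=n$. So \eqref{abel} gives $\sum\lambda_i\sigma_i\le(t/\epsilon)\sum\epsilon_i\sigma_i$ for nondecreasing $\sigma$. Hence \eqref{key} implies
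\begin{equation}\label{twophi}
2\gamma+\epsilon+\Phi(s-d\sigma)\le t+\tau\,\Phi(\epsilon\sigma).
\end{equation}

Put $s_i^0=s_i-(d+\epsilon)/n$, so that $\sum s_i^0=0$, and let
$$\varphi(c)=2c\sum\epsilon_is^0_i-c^2\sum(s_i^0)^2 .$$
If $w_i=\epsilon/n+cs_i^0$, then $\Phi(w)=\epsilon^2/n+\varphi(c)$. Take $\sigma_i=1/n+\theta s_i^0$ with $\theta\ge0$. Then \eqref{twophi} reads
\begin{equation}\label{theta}
\Theta+2\gamma+\varphi(1-d\theta)\le\tau\,\varphi(\epsilon\theta).
\end{equation}

If $\tau=1$, then $\kappa(\epsilon,n)=1$. Hence $\epsilon=t=1$ and $\Theta=0$.

Suppose that $\tau<1$. The choice $\theta=1/(d+\epsilon)$ in \eqref{theta} shows that $\varphi(\epsilon/(d+\epsilon))\le0$. The function $\varphi(c)/c$ is nonincreasing, and strictly decreasing unless $s^0=0$. Therefore $\varphi(\epsilon/d)\le0$, strictly unless $s^0=0$. The choice $\theta=1/d$ now gives
$$\Theta+2\gamma\le\tau\,\varphi(\epsilon/d)\le0 .$$
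Thus $\Theta=\gamma=0$, which proves (i). It also follows that $t>0$, and hence that $s^0=0$.

\smallskip
(ii) By \eqref{res} we have $\beta_3\le\epsilon$. So $\beta_2\beta_3=\beta_3(\beta_3+n)\le(n+1)t$.

\smallskip
(iii) Here $\beta_3=\epsilon\ge1$ and $\Theta=0$. By \eqref{res}, it suffices to show that $\gamma=0$ and $s_1=\dots=s_n$. This was just done when $\tau<1$.

Otherwise $\epsilon=t=1$, and $n=2$ by Lemma~\ref{right}. Take $\sigma_i=(s_i-\frac12)/d$, so that $\sigma_1+\sigma_2=1$ and $\sigma_2\ge\frac12$. By \eqref{key} and Lemma~\ref{right}(i),
$$2\gamma+\tfrac32\le1+2\sigma_1-\sigma_1^2-\sigma_2^2=2-2\sigma_2^2 .$$
Hence $\gamma=0$ and $\sigma_1=\sigma_2=\frac12$.
\end{proof}

\subsection{The size of $\Is/I$}

We next apply Proposition~\ref{flag} to the Harder--Narasimhan filtration. This requires an auxiliary estimate for semistable sheaves. Bounds for their sections on $\pp^2$ are studied in \cite{CHR}. We prove the version we need by the classical Wronskian method.

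We use the fact that, on $\pp^2$, a tensor product of semistable bundles is semistable in every characteristic. In positive characteristic this follows from \cite[Theorem 2.1]{MR} and \cite[Theorem 3.23]{RR}.

For a torsion-free sheaf $\cG$ of rank $\rho$ and slope $\mu$, set $\Delta(\cG)=\rho\mu^2/2-\ch_2(\cG)$. This number is unchanged by twisting.

\begin{Lemma}\label{semistable}
If $\cG$ is a semistable torsion-free sheaf on $\pp^2$, then $h^1(\cG)\le\Delta(\cG)+\rho/8$.
\end{Lemma}
\begin{proof}
Let $p(\mu)=(\mu+1)(\mu+2)/2$. We first claim that $h^0(\cG)\le\rho\,p(\mu)$ when $\mu\ge0$. For this we may replace $\cG$ by its double dual.

Let $N_0=H^0(\cG)\otimes\OO$. For $j\geq 1$, let $N_j$ be the kernel of the map from $N_0$ to the bundle of $(j-1)$-jets of $\cG$. Then $N_j=0$ for large $j$, and $N_j/N_{j+1}$ embeds in $\cG\otimes S^j\Omega$, where $\Omega$ is the cotangent bundle. The bundle $\cG\otimes S^j\Omega$ is a quotient of $\cG\otimes\Omega^{\otimes j}$ of the same slope $\mu-3j/2$, so it is semistable.

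Let $\rho_j\le(j+1)\rho$ be the rank of $N_j/N_{j+1}$. Since $N_0$ has degree zero, $\sum\rho_j(\mu-3j/2)\ge0$. With $q=\lfloor\mu\rfloor+1$, we get
$$\Bigl(q-\frac{2\mu}3\Bigr)h^0(\cG)\le\sum_j(q-j)\rho_j\le\rho\sum_{j<q}(q-j)(j+1)=\rho\,\frac{q(q+1)(q+2)}6 .$$
The function $(\mu+1)(\mu+2)(3q-2\mu)$ is log-concave on $[q-1,q]$ and equals $q(q+1)(q+2)$ at both ends. It is therefore at least this large on the whole interval, and the claim follows.

By Riemann--Roch,
$$h^1(\cG)=\Delta(\cG)+h^0(\cG)+h^2(\cG)-\rho\,p(\mu).$$
If $\mu\ge0$, then $h^2(\cG)=0$ and the claim applies. If $\mu\le-3$, then $h^0(\cG)=0$ and $h^2(\cG)=h^0(\cG^*(-3))\le\rho\,p(-\mu-3)=\rho\,p(\mu)$. In the remaining range $h^0(\cG)=h^2(\cG)=0$, and $-p(\mu)\le1/8$.
\end{proof}

\begin{Theorem}\label{hilbert}
Every base ideal satisfies $\dim_k(\Is/I)_j\le(3t+1)/4$ for all $j$.
\end{Theorem}
\begin{proof}
By Theorem~\ref{betti}(ii) we may assume that $t\ge1$. Let $\cG_1,\cG_2,\dots$ be the Harder--Narasimhan factors of $\cE$, in order of decreasing slope. Refine the filtration to a full flag of saturated subsheaves. For each index $i$ belonging to the factor $\cG_l$, let $-d\sigma_i$ be the slope of $\cG_l$.

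The $\sigma_i$ are nondecreasing, and the left side of the inequality in Proposition~\ref{flag} is $2\sum_l\Delta(\cG_l)$. By Lemmas~\ref{semistable} and \ref{right}(ii), for every $e$,
$$h^1(\cE(e))\le\sum_lh^1(\cG_l(e))\le\sum_l\Delta(\cG_l)+\frac n8\le\frac{3t}4-\frac{n-2}8+\frac n8=\frac{3t+1}4 .$$
Now use \eqref{h1}.
\end{proof}

\subsection{Regularity}

If $I$ is generated by three forms and is not saturated, then $\reg(R/I)=\END(\Is/I)$. Indeed, by \cite[Lemma 1.1]{HS} the regularity is attained at the last step of the resolution. In that case the next theorem is a bound for $\reg(R/I)$.

\begin{Theorem}\label{regularity}
Let $I$ be a non-saturated base ideal. Then:
\begin{itemize}
\item[\rm(i)] $\END(\Is/I)\le2d-3+t/d$.
\item[\rm(ii)] If $t\le d$, then $\END(\Is/I)<2d-1-d/(2t)$.
\end{itemize}
\end{Theorem}
\begin{proof}
(i) Let $h>t/d$ be an integer, and put $A=K+hL$. By Serre duality $H^1(\OO_X(A))=0$. Also $H^2(\OO_X(A-D))=0$, because $D$ is nef and $(D-hL)\cdot D<0$. Consider the exact sequences
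$$0\to\textstyle\bigwedge^iV\to\bigwedge^i\OO_X^{n+1}\to(\bigwedge^{i-1}V)(D)\to0 .$$
The case $i=3$ gives $H^2((\bigwedge^2V)(A))=0$. The case $i=2$ then gives $H^1(V(D+A))=0$. By Lemma~\ref{local}, $H^1(\cE(d-3+h))=0$, and \eqref{h1} yields (i).

\smallskip
(ii) We have $t\ge1$ and $\epsilon\ge1$. For $t\le d<2t$ the assertion follows from (i), since $\END(\Is/I)$ is an integer. So assume that $d\ge2t$.

By \eqref{res}, $H^1(\cE(e))=0$ for $e\ge\delta_\epsilon-1$. It therefore suffices to prove that
$$\delta_\epsilon<d+1-d/(2t).$$
Let $i$ be the largest index with $\epsilon_i>0$. Then $\delta_\epsilon\le s_i+\gamma$.

Suppose first that $s_i\le s_{n-1}$. Then $2s_i\le s_{n-1}+s_n\le d+\epsilon$. Taking $\sigma=s/d$ in \eqref{key} and using Lemma~\ref{right}(ii), we get $2\gamma+\epsilon\le3t/2$. Hence
$$\delta_\epsilon\le\frac d2+\frac{3t}4<\frac d2+t\le d+1-\frac d{2t},$$
where the last step uses $d\ge2t$.

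Otherwise $i=n$ and $s_n>s_{n-1}$. Take $\sigma_j=s_j/d$ for $j<n$ and $\sigma_n=(s_n-1)/d$, and put $\eta=1-\sigma_n$. Then $\Phi(s-d\sigma)=2\epsilon_n-1\ge1$, and
$$0<\sigma_{n-1}\le\frac{d+\epsilon-s_n}d=\eta+\frac{\epsilon-1}d .$$
By \eqref{key} and Lemma~\ref{right}(i),
$$2\gamma+\epsilon+1\le t(1+2\sigma_{n-1}-\sigma_{n-1}^2-\sigma_n^2)<2t(\eta+\sigma_{n-1})\le4t\eta+\epsilon-1 .$$
So $\eta>(\gamma+1)/(2t)$. Using $d\geq 2t$ once more, we conclude that
$$\delta_\epsilon\le s_n+\gamma=d+1-d\eta+\gamma<d+1-d/(2t).$$
This finishes the proof.
\end{proof}

\section{Extremal maps and applications}\label{extremal}

In the first three subsections we take $k=\mathbb C$. We shall use the following elementary facts, valid over any $k$.

\begin{itemize}
\item[(a)] Let $\cG$ be a vector bundle on $\pp^2$ of rank $n$ and degree $m-n$ with no cohomology. Then $H^0_*(\cG)$ needs at least $m+n$ generators. Indeed, it vanishes in degrees $\le0$, while $h^0(\cG(1))=h^0(\cG(1)|_\ell)\ge m+n$ for a line $\ell$.

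\item[(b)] Let $X$ be a blowup of distinct points. Let $W$ be a vector bundle whose restriction to each $E_p$ is a sum of copies of $\OO$ and $\OO(-1)$. Then $W$ and $\overline W$ have the same cohomology. Indeed, $H^1(W(-lE_p)|_{E_p})=0$ for $l\ge0$, which gives $R^1\pi_*W=0$. Likewise $H^0(W(lE_p)|_{E_p})=0$ for $l\ge1$, which gives $\pi_*W=\overline W$.

\item[(c)] Let $V$ come from a base ideal, and let $B$ be a divisor such that $c_1(V(B))=(m-n)L+\sum\rho_pE_p$. The quantity $c_1^2-2n\ch_2$ is unchanged by twisting and equals $(n+1)t$ for $V$. So Riemann--Roch gives
\begin{equation}\label{RR}
2n\,\chi(V(B))=m(m+n)+\sum\rho_p(n-\rho_p)-(n+1)t .
\end{equation}
\end{itemize}

\subsection{Systems of monoids}

Let $X$ be a birationally ruled surface with fiber class $\Gamma$. A torsion-free sheaf $W$ is {\em prioritary} if $\Ext^2(W,W(-\Gamma))=0$, or equivalently if $\Hom(W,W(K+\Gamma))=0$. Walter \cite[Proposition 2]{Wal} proved that the stack of prioritary sheaves of given rank $\ge2$ and given Chern classes is irreducible.

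\begin{Proposition}\label{monoids}
Let $n\ge2$, $d\ge1$ and $j\ge0$ be integers with $t:=2d-1-j\ge n-1$. Let $\rho$ be the remainder of $d-1$ modulo $n$. Let $m\ge-1$ satisfy $m\equiv-d\pmod n$, and put $e=(d+m)/n-1$. Suppose that
$$\nu:=\frac{(n+1)t-m(m+n)-\rho(n-\rho)-j(n-1)}{2n}\ \ge\ 0 .$$
Then there is a base ideal with invariants $n,d,t$ such that
$$h^0(\cE(e))=h^2(\cE(e))=0,\qquad h^1(\cE(e))=\nu .$$
If $\nu=0$, this ideal has $\beta_2\ge m+n$.
\end{Proposition}
\begin{proof}
Take an irreducible curve of degree $d$ with multiplicity $d-1$ at a point $p_0$. Let $X$ be the blowup of $p_0$ and of $j$ other points of the curve. It is ruled by $\Gamma=L-E_0$. The strict transform of the curve is smooth and rational, of class
$$D=dL-(d-1)E_0-E_1-\dots-E_j,$$
and $D^2=t$. Restriction to this curve shows that $|D|$ is base point free, that $h^0(\OO_X(D))=t+2$, and that $\OO_X(-D)$ has no cohomology.

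The kernel bundle $V$ of $n+1$ general sections of $\OO_X(D)$ therefore has the following open property.
\begin{itemize}
\item[(P)] $V$ is locally free, $H^0(V)=H^1(V^*)=H^2(V^*)=0$, and $V^*$ is globally generated.
\end{itemize}
Conversely, a sheaf with the same Chern classes and with property (P) has $h^0(V^*)=n+1$. Dualizing the evaluation map exhibits it as the kernel bundle of $n+1$ independent sections of $\OO_X(D)$ without common zero.

On a general fiber of the ruling, $V$ restricts to $\OO^{n-1}\oplus\OO(-1)$. As $(K+\Gamma)\cdot\Gamma=-2$, the bundle $V$ is prioritary.

Let $B=eL-\lfloor(d-1)/n\rfloor E_0$. Then
$$c_1(V(B))=(m-n)L+\rho E_0+E_1+\dots+E_j,$$
and $\chi(V(B))=-\nu$ by \eqref{RR}. Write this class as $B_1+\dots+B_n$, where $B_l$ is $b_lL$ plus a sum of distinct exceptional curves, and the integers $b_l$ differ by at most one. Then $b_l\ge-2$, so $\OO_X(B_l)$ has no higher cohomology.

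Choose sets $T_l$ of general points with $|T_l|\ge h^0(B_l)$ and $\sum|T_l|=\nu+\sum h^0(B_l)$. Define $V'$ by
$$V'(B)=\bigoplus_l\cI_{T_l}(B_l).$$
This sheaf has the same Chern classes as $V$, because $\chi(V'(B))=-\nu$. It is prioritary, because $(B_l-B_{l'}+K+\Gamma)\cdot L<0$ for all $l,l'$. It also has the following open property.
\begin{itemize}
\item[(Q)] $H^0(V'(B))=H^2(V'(B))=0$, and $V'(B)$ is locally free along each $E_i$, where it restricts to a sum of copies of $\OO$ and $\OO(-1)$.
\end{itemize}
By Walter's theorem some sheaf has both properties. The corresponding base ideal is as required, by (b) and (a).
\end{proof}

\subsection{The exact maxima}

Monoids do not give the largest number $r$ of syzygies when $r$ is even and $r(r-2)=3t$. That case needs a separate construction.

\begin{Proposition}\label{conics}
Let $r\ge4$ be even, with $r(r-2)=3t$. Then some base ideal with $n=2$ and topological degree $t$ has $\beta_2\ge r$.
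\end{Proposition}
\begin{proof}
Write $r=2q$ and $c=q(q-1)=3t/4$. Note that $6$ divides $c$. Let $Y$ be the blowup of one point, with exceptional curve $E_0$ and fiber class $\Gamma$. Take two sets $T_1,T_2$ of $c/2$ general points each, and let $\Gamma_1,\dots,\Gamma_c$ be the fibers through these points. The extensions
$$0\to\OO_Y(-\tfrac c2\Gamma)^2\to U\to\bigoplus_i\OO_{\Gamma_i}(-1)\to0$$
form a flat family over the vector space $\bigoplus_iH^0(\OO_{\Gamma_i}(1))^2$. A general $U$ is locally free, since a general pair of sections of $\OO_{\Gamma_i}(1)$ has no common zero.

One member of the family is $\cI_{T_1}\oplus\cI_{T_2}$. It is trivial along $E_0$, and its twist by $(q-2)L$ has no cohomology. A general $U$ shares these properties. Since $c_1(U)=0$, facts (b) and (a) show that $H^0_*(\overline U)$ needs at least $2q=r$ generators. Dualizing the extension and using $U^*\simeq U$, we find that
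$$U(-\tfrac c2\Gamma)\simeq\ker\Bigl(g\colon\OO_Y^2\to\bigoplus_i\OO_{\Gamma_i}(1)\Bigr),$$
with $g$ surjective.

Now let $Y'=\pp^1\times\pp^1$, where the second factor is the base of the ruling of $Y$. Let $\Gamma_i'$ be the fibers over the same $c$ points of the base. Choose forms $b_1,b_2,b_3$ of degree $c/3$ on the second factor whose product vanishes at these points. Choose a basis $Q_1,Q_2,Q_3$ of the quadratic forms on the first factor, with the $Q_l$ pairwise coprime. The net $(b_1Q_1,b_2Q_2,b_3Q_3)$ has no base points and has self-intersection $4c/3=t$. Let $V'$ be its kernel bundle.

The kernel bundle of $(Q_1,Q_2,Q_3)$ is $\OO(-1,0)^2$, and each of its three coordinates maps it onto $\OO$. Multiplying the $l$th coordinate by $b_l$ embeds $V'(0,-c/3)$ in this bundle. The image is the subsheaf on which the $l$th coordinate vanishes along $b_l=0$, for $l=1,2,3$. Hence
$$V'(1,-c/3)\simeq\ker\Bigl(g'\colon\OO_{Y'}^2\to\bigoplus_i\OO_{\Gamma'_i}(1)\Bigr),$$
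with $g'$ surjective.

A surjection $\OO^2\to\OO(1)$ on a projective line identifies that line with $\pp(k^2)$. So there are isomorphisms $\Gamma_i\to\Gamma_i'$ under which $g'$ corresponds to $g$. Trivialize $Y$ over an affine line containing the $c$ points, and interpolate the $2\times2$ matrices of these isomorphisms by a polynomial matrix. This gives a birational map $Y\dashrightarrow Y'$ over the base. It is an isomorphism over a neighborhood of the $c$ points, and it restricts to the given maps on the $\Gamma_i$.

On a common resolution, the kernels of $g$ and $g'$ pull back to the same bundle. Therefore the syzygy bundle of the composite $\pp^2\dashrightarrow Y\dashrightarrow Y'\to\pp^2$ is a twist of $\overline U$.
\end{proof}

\begin{Theorem}\label{optimal}
Let $k=\mathbb C$.
\begin{itemize}
\item[\rm(i)] For each $t\ge1$, the largest value of $\beta_2$ for a map $\pp^2\dashrightarrow\pp^2$ of topological degree $t$ is $\lfloor1+\sqrt{3t+1}\rfloor$.
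\item[\rm(ii)] For each $t\ge1$, the largest dimension of a graded piece of $\Is/I$ is $\lfloor(3t+1)/4\rfloor$. It is attained with $n=2$.
\item[\rm(iii)] For each $n\ge2$, the equality $\beta_2\beta_3=t\beta_1$ is attained for infinitely many $t$.
\end{itemize}
\end{Theorem}
\begin{proof}
The upper bounds are Theorems~\ref{betti} and \ref{hilbert}, so only examples are needed.

(i) Let $r=\lfloor1+\sqrt{3t+1}\rfloor$. We apply Proposition~\ref{monoids} with $n=2$, $m=r-2$ and $d=(t+1+j)/2$.

If $r$ is odd, take $j=3t-r(r-2)$. Since $r(r-2)\equiv3\pmod4$, the number $d$ is an odd integer, and $\nu=0$.

If $r$ is even and $3t>r(r-2)$, take $j=3t-r(r-2)-1$. Then $d$ is an even integer, and again $\nu=0$.

The remaining case is Proposition~\ref{conics}.

\smallskip
(ii) Take $n=2$. Choose $j\in\{0,1\}$ so that $d=(t+1+j)/2$ is an integer, and choose $m\in\{-1,0\}$ of the same parity as $d$. Then $4\nu=3t-j\pm1\ge3t-2$. Thus $h^1(\cE(e))\ge\lfloor(3t+1)/4\rfloor$.

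\smallskip
(iii) For an even integer $c>0$, take
$$m=(n+1)(nc-1),\qquad t=(nc-1)\bigl(n(n+1)c-1\bigr),\qquad j=0 .$$
Then $d=(t+1)/2\equiv1\equiv-m\pmod n$, and $m(m+n)=(n+1)t$. So $\nu=0$ and $\beta_3\ge m$.
\end{proof}

For $t=1$ these constructions give $I=\fm$. An example of codimension $2$ is the quintic Cremona map of type $(5\,;2^6)$ \cite[Theorem 2.14]{HS}.

\subsection{Large regularity}

\begin{Example}\rm
For $1\le a\le d$, the ideal $I=(x^d,x^{d-a}y^a,z^d)$ has $t=ad$. The monomial $x^{d-1}y^{a-1}z^{d-1}$ is a nonzero socle element of $R/I$. So Theorem~\ref{regularity}(i) is attained for every multiple $t$ of $d$ with $0<t\le d^2$.
\end{Example}

\begin{Proposition}\label{large}
For each $t\ge2$, there are maps $\pp^2\dashrightarrow\pp^2$ of topological degree $t$ and arbitrarily large degree $d$ such that
$$\END(\Is/I)\ge2d-\frac d{2t-1}-O(1),$$
where the constant depends only on $t$.
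\end{Proposition}
\begin{proof}
Let $Y$ be the blowup of eight general points $p_1,\dots,p_8$. Let $p$ be the base point of the pencil $|-K|$, and put $\Gamma=L-E_1$. The Bertini involution takes $E_2$ and $\Gamma-E_2$ to the $(-1)$-curves
$$C'=-2K-E_2,\qquad C''=-2K-\Gamma+E_2 .$$
They satisfy $C'\cdot C''=1$ and $C'\cdot\Gamma=C''\cdot\Gamma=4$.

Put $G=aC'+bC''$, where $a+b=t-1$ and $|a-b|\le1$, and let $D=-K+G$. Then $D$ is nef, $-K\cdot D=t$, and $D\cdot\Gamma=2(2t-1)$. On a del Pezzo surface, a nef class of anticanonical degree at least $2$ is base point free \cite[Theorem III.1]{Harb}.

Consider the net spanned by $|-K|+G$ and a general member of $|D|$. It has no fixed curve, and $p$ is not a base point. It maps a general anticanonical curve with degree $t$ onto a general line of a pencil. So it defines a map $f$ of topological degree $t$.

Let $J$ be a de Jonqui\`eres map of degree $h$, with multiplicity $h-1$ at $p_1$ and with its other base points general. It is a local isomorphism at $p$. The map $f\circ J^{-1}$ has topological degree $t$ and degree
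$$d=D\cdot L+2(h-1)(2t-1).$$
Its base ideal has the form $(u,vg_1,vg_2)$. Here $g_1,g_2$ are coprime forms spanning the transform of $|-K|$, of degree
$$s=-K\cdot(L+(h-1)\Gamma)=2h+1 .$$
They vanish at $J(p)$, while $u$ does not.

The syzygy $(0,g_2,-g_1)$ is thus a section of $\cE(s)$ whose zero scheme $T$ is finite and nonempty. It gives an exact sequence
$$0\to\OO(d-2s-1)\to\cE(d-s-1)\to\cI_T(-1)\to0 .$$
For large $h$ we have $d\ge2s$, so $H^1(\cE(d-s-1))\neq0$. Hence $\END(\Is/I)\ge2d-s-1$. Finally, $s=d/(2t-1)+O(1)$.
\end{proof}

\subsection{Topological degree $\le2$}

The field $k$ is again arbitrary.

\begin{Corollary}\label{low}
Let $I$ be a non-saturated base ideal with $n=2$ and $t\le2$. Then the minimal resolution of $R/I$ is
$$0\to R(-d-s_2-1)\to R(-d-s_1)\oplus R(-d-s_2)^2\to R(-d)^3\to R,$$
with $s_1+s_2=d+1$. If $t=1$, then moreover $s_1=s_2$, every multiplicity $\mu_p$ is even, and $d\equiv1\pmod4$.
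\end{Corollary}
\begin{proof}
Theorem~\ref{betti}(i) gives $\epsilon=1$. Since $v_1$ generates the line bundle $\cE_1$, we have $\epsilon_1=0$ and $\epsilon_2=1$. Take $\sigma_i=(s_i-\frac12)/d$ in \eqref{key}. By Lemma~\ref{right}(ii), $2\gamma+\frac32\le3$. Hence $\gamma=0$, and \eqref{res} gives the stated resolution.

Let $t=1$. Then $s_1=s_2$ by Theorem~\ref{betti}(iii), and the resolution shows that $\chi(\cE(s_1-1))=0$. Put $B=(s_1-1)L-\sum\lfloor\mu_p/2\rfloor E_p$. By \eqref{RR} with $m=1$, the number of odd $\mu_p$ is $4\chi(V(B))$. This is at most zero by Lemma~\ref{local}, so all $\mu_p$ are even.

It follows that $d$ is odd and that $\mu_p\equiv\mu_p^2/2\pmod4$. The equations of condition for a Cremona map now give
$$3d-3=\sum\mu_p\equiv\tfrac12\sum\mu_p^2=\tfrac12(d^2-1)\equiv0\pmod4 .$$
Hence $d\equiv 1\pmod 4$.
\end{proof}

In particular, the non-saturated cases in degrees $6$ and $7$ listed in \cite[Theorem 2.12]{HS} do not occur. A non-saturated Cremona base ideal has $\reg(R/I)=3(d-1)/2$, which is the largest value allowed by Theorem~\ref{regularity}(ii).

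Since the number of generators is unrestricted, our bounds also apply to powers. These were studied for de Jonqui\`eres maps in \cite[Theorem 2.7]{HS}.

\begin{Corollary}
Let $I$ be the base ideal of any plane Cremona map, and let $q\ge1$. Then $\beta_i(R/I^q)\le\beta_i(R/\fm^q)$ for all $i$. Explicitly,
$$\beta_2(R/I^q)\le q(q+2),\qquad\beta_3(R/I^q)\le\binom{q+1}2 .$$
Every graded piece of $(I^q)^{\rm sat}/I^q$ has dimension at most $(3q^2+1)/4$.
\end{Corollary}
\begin{proof}
The ideal $I^q$ is a base ideal with $n+1=\binom{q+2}2$ and $t=q^2$. The positive root of $m(m+n)=(n+1)t$ is $m=\binom{q+1}2$, and then $m+n=q(q+2)$. Apply Theorems~\ref{betti} and \ref{hilbert}.
\end{proof}

\begin{Remark}\rm
The restriction to three variables is essential. In $k[x,y,z,w]$, the forms $x^2$, $y^2$, $xz+yw$ define a map $\pp^3\dashrightarrow\pp^2$, so three general members of the system have no variable intersections. Yet $xy$ is a nonzero socle element modulo these forms.
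\end{Remark}

Theorem~\ref{regularity}(ii) and Proposition~\ref{large} leave a small gap, which we have not closed.

\begin{Question}\rm
For fixed $t\ge2$, the upper limit of $\END(\Is/I)/d$ as $d\to\infty$ lies between $2-\frac1{2t-1}$ and $2-\frac1{2t}$. Is it equal to the first of these numbers?
\end{Question}

\begin{thebibliography}{99}

\bibitem{ADP} T. Abe, A. Dimca and P. Pokora, A new hierarchy for complex plane curves, preprint, 2024.

\bibitem{BFRS} R. Burity, T. Fiel, Z. Ramos and A. Simis, The structure of almost Cohen--Macaulay $3$-generated ideals of codimension $2$ in terms of matrix theory, arXiv:2603.19175.

\bibitem{BCD} L. Bus\'e, Y. Cid-Ruiz and C. D'Andrea, Degree and birationality of multi-graded rational maps, arXiv:1805.05180.

\bibitem{CHR} I. Coskun, J. Huizenga and N. Raha, Brill--Noether theory on the projective plane for bundles with many sections, arXiv:2409.18008.

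\bibitem{DS} A. Dimca and G. Sticlaru, Jacobian syzygies and plane curves with maximal global Tjurina numbers, arXiv:1901.05915.

\bibitem{El} Ph. Ellia, Quasi-complete intersections in $\pp^2$ and syzygies, arXiv:1902.05472.

\bibitem{Harb} B. Harbourne, Anticanonical rational surfaces, Trans. Amer. Math. Soc. {\bf 349} (1997), 1191--1208.

\bibitem{HS} S. H. Hassanzadeh and A. Simis, Plane Cremona maps: saturation and regularity of the base ideal, J. Algebra {\bf 371} (2012), 620--652; arXiv:1109.2815.

\bibitem{JMNR} M. Jardim, F. Monteiro, A. Nasrollah Nejad and Z. Ramos, Numerical invariants for three-generated ideals, arXiv:2609.12253.

\bibitem{Jou} J.-P. Jouanolou, {\em Th\'eor\`emes de Bertini et applications}, Progr. Math. {\bf 42}, Birkh\"auser, 1983.

\bibitem{Langer} A. Langer, Chern classes of reflexive sheaves on normal surfaces, Math. Z. {\bf 235} (2000), 591--614.

\bibitem{MR} V. B. Mehta and A. Ramanathan, Homogeneous bundles in characteristic $p$, in {\em Algebraic geometry -- open problems}, Lecture Notes in Math. {\bf 997}, Springer, 1983, 315--320.

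\bibitem{Mor} F. Moretti, The polarized degree of irrationality of K3 surfaces, preprint, 2023.

\bibitem{RR} S. Ramanan and A. Ramanathan, Some remarks on the instability flag, T\^ohoku Math. J. {\bf 36} (1984), 269--291.

\bibitem{RS1} Z. Ramos and A. Simis, Homaloidal nets and ideals of fat points I, arXiv:1506.05836.

\bibitem{RS2} Z. Ramos and A. Simis, Homaloidal nets and ideals of fat points II: subhomaloidal nets, arXiv:1704.00382.

\bibitem{Wahl} J. Wahl, Second Chern class and Riemann--Roch for vector bundles on resolutions of surface singularities, Math. Ann. {\bf 295} (1993), 81--110.

\bibitem{Wal} C. Walter, Irreducibility of moduli spaces of vector bundles on birationally ruled surfaces, arXiv:alg-geom/9311005.

\end{thebibliography}

\end{document}
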